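\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Om}{\Omega}
\newcommand{\dm}{\partial M}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\interior}{int}
\def\endproof{\qed \medskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sub-Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Self-contact and the discontinuity of the Bartnik quasi-local mass}
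\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bartnik mass of a compact region is the infimum of the ADM masses of its horizon-free, asymptotically flat extensions of non-negative scalar curvature. It has been an open problem whether this infimum depends continuously on the region.

We prove that it does not. There is a horizon-free metric on $\bR^3$ of non-negative scalar curvature, and a smooth family of nested 3-balls in it, along which the Bartnik mass jumps from zero to a positive finite value. The same family gives a jump of the Huisken--Ilmanen version of the mass. The ball at which the jump occurs is flat, and its interior embeds isometrically in Euclidean space.
\end{abstract}

\maketitle

\section{Introduction}

One expects of a quasi-local mass in general relativity that a small change in a region produces a small change in its mass. For a mass given by a boundary integral, such as the Hawking mass, this is clear. The mass introduced by Bartnik \cite{Ba1} is instead an infimum over a non-compact class of manifolds, and its dependence on the region is much harder to see. This paper concerns that dependence in the time-symmetric setting.

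We first fix the definitions. A Riemannian 3-manifold is \emph{asymptotically flat} (AF) if the complement of a compact set is a single end, with coordinates in which $g_{ij}-\delta_{ij}=O_2(|x|^{-q})$ for some $q>\frac12$, and the scalar curvature $s_g$ is integrable. Let $\cP$ be the class of smooth, complete, connected AF 3-manifolds with $s_g\ge 0$ whose boundary is a (possibly empty) compact minimal surface, and which contain no other closed minimal surface. Let $\cP_0\subset\cP$ consist of those with empty boundary. By \cite[Lemma 4.1]{HI}, each member of $\cP$ is diffeomorphic to $\bR^3$ with finitely many balls removed, and on $\bR^3$ it makes no difference whether one excludes all closed minimal surfaces or, as Bartnik did, only stable minimal spheres.

A \emph{region} is a compact, connected Riemannian 3-manifold $\Om$ with smooth non-empty boundary. An \emph{extension} of $\Om$ is a manifold $M\in\cP$ together with an isometric embedding of $\Om$ in the interior of $M$. The Bartnik mass is
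\be\label{mB}
m_B(\Om)=\inf\{m_{ADM}(M): M\in\cP_0 \text{ is an extension of }\Om\}.
\ee
Huisken and Ilmanen \cite[\S 9]{HI} work with open manifolds $U$ and the larger class $\cP$:
\be\label{cB}
c_B(U)=\inf\{m_{ADM}(M): M\in\cP,\ U\text{ embeds isometrically in }M\}.
\ee
Both quantities are non-negative and monotone under inclusion, and both vanish on subsets of Euclidean space. See \cite{Ba2}, \cite{An} for surveys. We address three related questions.

\medskip
\noindent{\bf Question I.} Is $m_B$ continuous, in the $C^\infty$ topology, on the regions for which it is finite? Is it at least continuous along a smooth nested family of regions in a fixed $M\in\cP_0$?
\smallskip

This is the continuity problem for the Bartnik mass. The closest positive result is due to McCormick \cite{Mc}, who proved continuity of a variant of $m_B$ under a convexity condition on the boundary. The evolution formula of McCormick--Miao \cite{MM} presupposes that minimizing extensions exist. For recent progress on that issue and on positivity we refer to \cite{AH} and \cite{AKMS}. Since the ADM mass is lower semi-continuous even under pointed $C^0$ convergence \cite{JL}, it is natural to hope that $m_B$ is lower semi-continuous as well. Anderson and Jauregui note in passing that this is unknown \cite[Remark 4.2]{AJ}.

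\medskip
\noindent{\bf Question II.} Is $m_B(\Om)$ the supremum of $m_B(\Om')$ over regions $\Om'\subset\interior\Om$? Does it equal $c_B(\interior\Om)$?
\smallskip

This belongs to the general problem of reconciling the versions of the Bartnik mass. Several equivalences of other kinds are proved in \cite{J} and \cite{Mc}.

\medskip
\noindent{\bf Question III.} If $\interior\Om$ embeds isometrically in Euclidean space, is $m_B(\Om)=0$?
\smallskip

Huisken--Ilmanen \cite{HI} showed that a region of zero mass is flat, and Dong--Song \cite[Theorem 5.1]{DS} showed that its interior embeds isometrically in Euclidean space. Question III asks for the converse. The evidence for it is a theorem of Anderson and Jauregui \cite[Theorem 4.1]{AJ}, proved for their version of the mass: a flat ball whose boundary touches itself in finitely many points has mass zero.

\medskip

The answer to each of these questions is no. For a region $\Om\subset M$ and small $\tau$, let $\Om_\tau$ be the set where the signed distance to $\partial\Om$, negative inside $\Om$, is at most $\tau$.

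\begin{theorem}\label{main}
There exist $(\bR^3,g)\in\cP_0$, a flat region $\Om\subset(\bR^3,g)$ diffeomorphic to the closed 3-ball, and constants $c,\tau_0>0$ such that, for $|\tau|<\tau_0$,
\begin{align*}
m_B(\Om_\tau)&=0\ \text{ if }\tau<0, & c\le m_B(\Om_\tau)&\le m_{ADM}(g)\ \text{ if }\tau\ge0,\\
c_B(\interior\Om_\tau)&=0\ \text{ if }\tau\le0, & c\le c_B(\interior\Om_\tau)&\le m_{ADM}(g)\ \text{ if }\tau>0.
\end{align*}
The interior of $\Om$ embeds isometrically in Euclidean space.
\end{theorem}

The regions $\Om_\tau$ vary smoothly with $\tau$. Thus $m_B$ is not lower semi-continuous and $c_B$ is not upper semi-continuous. In particular, the jump cannot be removed by a choice between open and closed regions.

\medskip

Our starting point is the main idea of \cite{AJ}. A sequence of embedded Euclidean balls can converge smoothly to an immersed one, so that the regions converge while their exteriors degenerate. Anderson and Jauregui use this to show that the infimum of the mass need not be attained. They separate the touching sheets slightly and repair the resulting error by a conformal factor, at an arbitrarily small cost in mass. We use the same degeneration, but arrange the contact so that no such repair exists.

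The region $\Om$ is a flat bottle together with a stopper that fits its neck exactly, the two being joined by a long handle. In any extension, the stopper and the neck are disjoint, so there is a gap between them. The following identity suggests why the gap is expensive. If $h$ is a compactly supported variation of the Euclidean metric and $s'(h)$ is the variation of the scalar curvature, then
\be\label{linear}
\int_{\{z>0\}} z\, s'(h)=-\int_{\{z=0\}}(h_{xx}+h_{yy}).
\ee
So, to first order, keeping $s\ge0$ in the cavity of the bottle forbids any increase in the area of a cross-section of the neck, whereas a gap increases that area.

Identity \eqref{linear} is only motivation. The gap may be far thinner than any quantity controlled by the mass, and the metric in it is arbitrary, so the proof requires an exact comparison of areas. We obtain it by making the bottle periodic and sliding an area-minimizing torus down into the neck. Smallness of the mass is used only to locate this torus. The periodic construction is in the spirit of Lohkamp \cite{Lo}, and the sliding is a familiar use of the rigidity theorem of Cai--Galloway \cite{CG}, cf.~\cite{CEM}.

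\medskip

The paper is organized as follows. In Section 2 we adapt the method of Dong--Song to pass sets of bounded perimeter to a Euclidean limit as the mass tends to zero. In Section 3 we define stoppered bottles and construct one of finite Bartnik mass. Section 4 contains the lower bound for the mass and the proof of Theorem \ref{main}. Section 5 discusses the scope of the result; in particular, $\partial\Om$ is not mean convex.

\section{Perimeter in extensions of small mass}

We write $\Per(E;U)$ for the perimeter of a set $E$ in an open set $U$, and use the basic theory of sets of finite perimeter as in \cite{Mag}. Throughout this section $\Om$ is a flat region with an isometric immersion $F:\Om\to\bR^3$.

The first lemma says that $\Om$ cannot be hidden behind a small surface. The argument is standard, cf.~\cite[\S9]{HI}, \cite[\S2.1]{AKMS}.

\begin{lemma}\label{enclose}
There is $a_0=a_0(\Om)>0$ with the following property. If $M\in\cP$ is an extension of $\Om$, and $Z\subset M$ is a bounded set containing $\Om$ and a neighborhood of $\dm$, then $\Per(Z;\interior M)\ge a_0$.
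\end{lemma}

\noindent{\bf Proof:} Fix a closed Euclidean ball $B$ of radius $r$ such that the concentric ball of radius $2r$ lies in $\interior\Om$. Attach a collar to $M$ along $\dm$, and let $Z_0$ minimize perimeter among bounded sets containing $B$ and the collar. Large coordinate spheres are barriers, so $Z_0$ exists. By \cite[Theorem 1.3]{HI} and the maximum principle at $\dm$, the surface $\partial Z_0$ is smooth and minimal away from $B$.

If $\partial Z_0$ missed $B$, it would lie in $\dm$, by the definition of $\cP$. Then $Z_0$ would contain all of $M$, which is impossible. So there is a point $p\in\partial Z_0\cap\partial B$. Enlarging $Z_0$ does not decrease its perimeter, and the usual density estimate gives $\vol(B_r(p)\setminus Z_0)\ge c r^3$. Also $\vol(B_r(p)\cap Z_0)\ge \vol(B_r(p)\cap B)\ge cr^3$. The relative isoperimetric inequality now gives $\Per(Z_0)\ge c'r^2$.
\endproof

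Let $M\in\cP$ have ADM mass $m$. Let $X=(X^1,X^2,X^3):M\to\bR^3$ be the harmonic map asymptotic to the AF coordinates, with Neumann condition on $\dm$. We use the inequality of Bray--Kazaras--Khuri--Stern \cite[Theorem 1.2]{BKKS}:
\be\label{BKKS}
\int_M\frac{|\nabla^2X^a|^2}{|\nabla X^a|}\le16\pi m,\qquad a=1,2,3.
\ee
Let $G=(\langle\nabla X^a,\nabla X^b\rangle)$ be the Gram matrix. The next lemma is due to Dong--Song \cite{DS}; we include a short proof of the form we need.

\begin{lemma}\label{good}
For each $\eta\in(0,\frac12)$ there is an open set $W\subset M$, with compact complement and smooth boundary, such that $\overline W\cap\dm=\emptyset$ and
$$|G-I|<\eta\ \text{ on }\overline W,\qquad \area(\partial W)\le C(\eta)\,m^2.$$
The constant $C(\eta)$ is independent of $M$.
\end{lemma}

\noindent{\bf Proof:} Let $f=|G-I|^2$ and $U=\{f<\eta^2\}$. We have $f\to0$ at infinity, and $f\ge1$ on $\dm$ because $G$ is singular there. On $U$ the map $X$ is a local diffeomorphism distorting lengths by a bounded factor, so \eqref{BKKS} gives
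$$\int_U|\nabla f|^2\le Cm.$$

Let $\zeta\ge0$ be smooth with compact support in $U$, and define $\hat\zeta$ on $\bR^3$ by summing $\zeta$ over the fibers of $X|_U$. Then $\|\zeta\|_{3/2}\le C\|\hat\zeta\|_{3/2}$ and $\|\nabla\hat\zeta\|_1\le C\|\nabla\zeta\|_1$. The Euclidean Sobolev inequality therefore gives $\|\zeta\|_{3/2}\le C\|\nabla\zeta\|_1$. Applying this to $\zeta^4$ yields $\|\zeta\|_6\le C\|\nabla\zeta\|_2$.

Take $\zeta=b(f)$, where $b$ is supported in $(\eta^2/4,\eta^2)$ and equals $1$ on $J=[\eta^2/2,3\eta^2/4]$. It follows that $\vol(f^{-1}(J))\le C(\eta)m^3$. By the coarea formula and the Cauchy--Schwarz inequality,
$$\int_J\area(\{f=\lambda\})\,d\lambda=\int_{f^{-1}(J)}|\nabla f|\le C(\eta)m^2 .$$
Now let $W=\{f<\lambda\}$ for a suitable regular value $\lambda\in J$.
\endproof

\begin{proposition}\label{limit}
Let $M_j\in\cP$ be extensions of $\Om$ with $m_{ADM}(M_j)\to0$. Let $K_j\subset M_j$ be bounded sets with $\sup_j\Per(K_j;\interior M_j)<\infty$, and let $S\subset\interior\Om$ be compact. After passing to a subsequence, there is a set $K_\infty\subset\bR^3$ of finite volume such that
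\be\label{L1}
1_{K_j}\to1_{K_\infty}\circ F\quad\text{in }L^1(\Om),
\ee
\be\label{lsc}
\Per(K_\infty;\bR^3\setminus F(S))\le\liminf_{j\to\infty}\Per(K_j;\interior M_j\setminus S).
\ee
\end{proposition}

\noindent{\bf Proof:} Let $X_j$ be the harmonic map of $M_j$. Apply Lemma \ref{good} with $\eta_j\to0$ so slowly that the resulting sets $W_j$ satisfy $\area(\partial W_j)\to0$.

We first show that
\be\label{full}
\vol(\Om\setminus W_j)\to0.
\ee
By the Poincar\'e and trace inequalities for functions of bounded variation, any $Y\subset\Om$ with $\vol(Y)\le\frac12\vol(\Om)$ satisfies
$$\vol(Y)+\int_{\partial\Om}1_Y\le C(\Om)\Per(Y;\interior\Om).$$
If this applied to $Y=W_j\cap\Om$, then $(M_j\setminus W_j)\cup\Om$ would have perimeter at most $C\area(\partial W_j)$. For large $j$ that contradicts Lemma \ref{enclose}. So it applies to $Y=\Om\setminus W_j$, which gives \eqref{full}.

Next we identify the limit of $X_j$ on $\Om$. By \eqref{BKKS}, the gradient of $|\nabla X_j^a|^{1/2}$ tends to zero in $L^2(\Om)$. This function is close to $1$ on $W_j$, so \eqref{full} and the Poincar\'e inequality show that it tends to $1$ in $L^2(\Om)$. Using \eqref{BKKS} again, with Cauchy--Schwarz, we get $\nabla^2X_j\to0$ in $L^1(\Om)$. Since $dF$ is a parallel coframe, there are constant matrices $L_j$ with $dX_j-L_j\,dF\to0$ in $L^1(\Om)$, and $L_jL_j^T\to I$ by \eqref{full}. Composing $X_j$ with a Euclidean isometry, which does not change $W_j$, we may assume $X_j\to F$ in $W^{1,1}(\Om)$. As these maps are harmonic, the convergence is smooth on compact subsets of $\interior\Om$.

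For $y\in\bR^3$ define
$$\nu_j(y)=\#\big(X_j^{-1}(y)\cap W_j\big),\qquad\kappa_j(y)=\#\big(X_j^{-1}(y)\cap W_j\cap K_j\big).$$
The map $X_j$ is proper. Near $\overline W_j$ it is a local diffeomorphism which stretches areas by a factor of at most $1+\eta_j$. Hence, for every open $U\subset\bR^3$,
\be\label{TV}
\begin{split}
|D\nu_j|(\bR^3)&\le(1+\eta_j)\area(\partial W_j),\\
|D\kappa_j|(U)&\le(1+\eta_j)\big(\Per(K_j;X_j^{-1}(U)\cap\interior M_j)+\area(\partial W_j)\big).
\end{split}
\ee
The asymptotics of $X_j$ give $\nu_j=1$ outside a compact set. By \eqref{TV} and the Sobolev inequality, $\nu_j-1\to0$ in $L^{3/2}(\bR^3)$. The functions $\kappa_j$ have compact support and bounded total variation, so they are bounded in $L^{3/2}$ and a subsequence converges in $L^1_{loc}$. They are integer-valued with $0\le\kappa_j\le\nu_j$. The limit is therefore the characteristic function of a set $K_\infty$ of finite volume.

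If $p\in W_j$ and $\nu_j(X_j(p))=1$, then $1_{K_j}(p)=\kappa_j(X_j(p))$. Let $B$ be a small closed ball in $\interior\Om$. The maps $X_j|_B$ are embeddings converging smoothly to $F|_B$, so these two conditions hold off a subset of $B$ whose volume tends to zero. Thus $1_{K_j}\to1_{K_\infty}\circ F$ in $L^1(B)$, and \eqref{L1} follows.

Finally, if $U$ has compact closure in $\bR^3\setminus F(S)$, then $X_j^{-1}(U)$ misses $S$ for large $j$. So \eqref{lsc} follows from \eqref{TV} and the lower semi-continuity of total variation.
\endproof

\section{A stoppered bottle of finite mass}

Let $(x,y,z)$ be coordinates on $\bR^3$, let $\rho=\sqrt{x^2+y^2}$, and let $e=(0,0,1)$. Fix a closed, convex, rotationally symmetric set $T$ with smooth boundary such that
$$\{\rho\le1,\ z\le3\}\subset T\subset\{\rho\le1,\ z\le4\}.$$
Thus $T$ is a half-infinite solid cylinder with a rounded top. Put
$$P=T-2e\subset T,\qquad Q=[-5,5]^2\times[-3,8].$$

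\begin{definition}\label{bottle}
A \emph{stoppered bottle} is a flat region $\Om$ with an isometric immersion $F:\Om\to\bR^3$, injective on $\interior\Om$, such that $F^{-1}(Q)$ is the disjoint union of two compact sets: the \emph{bottle}, which $F$ maps bijectively onto $Q\setminus\interior T$, and the \emph{stopper}, which $F$ maps bijectively onto $Q\cap P$.
\end{definition}

The bottle opens downward. Its image touches that of the stopper along the cylinder $\{\rho=1,\ -3\le z\le1\}$, and this contact seals off the cavity $\interior T\setminus P$.

To obtain an extension, we will pull the stopper all the way out of the bottle, using the holonomy of a flat solid torus. The conformal factor below is superharmonic and constant on the set to be preserved, a device taken from Step 1 in the proof of \cite[Theorem 4.1]{AJ}.

\begin{lemma}\label{holonomy}
Let $V\subset\bR^3$ be a smooth compact solid torus, and let $\omega$ be a closed 1-form on a neighborhood of $V$. For all small $t>0$ there is a metric $g_t$ with $(\bR^3,g_t)\in\cP_0$ and
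$$g_t=dx^2+dy^2+(dz+t\omega)^2\quad\text{on }V.$$
\end{lemma}

\noindent{\bf Proof:} Let $\chi$ be a cut-off function, compactly supported in the domain of $\omega$ and equal to $1$ near $V$. Set
$$g'_t=dx^2+dy^2+(dz+t\chi\omega)^2 .$$
This metric is flat outside the support $\Lambda$ of $d\chi$, which is a compact set disjoint from $V$. On $\Lambda$ we have $|s_{g'_t}|\le Ct$.

Choose $\phi\ge0$ smooth, compactly supported in $\bR^3\setminus V$, and positive on $\Lambda$. Solve
$$\Delta_{g'_t}h_t=\phi\ \text{ on }\bR^3\setminus V,\qquad h_t=0\ \text{ on }\partial V,\qquad h_t\to1\ \text{ at infinity}.$$
For $\phi=0$ the solution would be positive outside $V$. So, after multiplying $\phi$ by a small fixed constant, there is $b\in(0,\frac14)$ such that $h_t\ge2b$ on $\Lambda$ for all small $t$.

Let $\Psi$ be a smooth convex function with $\Psi=0$ on $(-\infty,b]$ and $\Psi'=1$ on $[2b,\infty)$. Then $v_t=\Psi(h_t)$ extends smoothly by zero over $V$, and
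$$\Delta_{g'_t}v_t=\Psi'(h_t)\phi+\Psi''(h_t)|\nabla h_t|^2 .$$
This is non-negative everywhere and at least $\min_\Lambda\phi>0$ on $\Lambda$. For a constant $A$, put $u_t=1-Atv_t$ and $g_t=u_t^4g'_t$. Then
$$u_t^5s_{g_t}=8At\,\Delta_{g'_t}v_t+s_{g'_t}u_t .$$
Fixing $A$ large and then taking $t$ small gives $u_t>0$ and $s_{g_t}\ge0$. Near infinity $g'_t$ is Euclidean and $u_t$ is harmonic with a positive limit, so $g_t$ is AF after a dilation of the coordinates.

Finally, $|g_t-g_{Eucl}|+|p|\,|\partial g_t|\le Ct$ at every $p\in\bR^3$. Hence $|p|^2$ is strictly convex for $g_t$ when $t$ is small, and there are no closed minimal surfaces.
\endproof

\begin{proposition}\label{exists}
There is a stoppered bottle, diffeomorphic to the closed 3-ball, which has an extension in $\cP_0$.
\end{proposition}

\noindent{\bf Proof:} Choose two smooth compact domains $A_1,A_2\subset B_{20}(0)$, each diffeomorphic to a ball, with
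$$A_1\cap Q=Q\setminus\interior T,\quad A_1\cap\interior T=\emptyset,\qquad A_2\cap Q=P\cap Q,\quad A_2\subset P.$$
For $A_1$, remove $\interior T$ from a box slightly larger than $Q$ and round off the edges. For $A_2$, cap off $P$ symmetrically below the plane $z=-4$.

Let $\gamma$ be a smooth embedded closed curve which meets $B_2(0)$ in the vertical diameter, oriented upward. Let $V$ be a thin tubular neighborhood of $\gamma$, and let $\omega$ be a closed 1-form near $V$ which vanishes in $B_1(0)$ and has $\int_\gamma\omega=1$. Take $g_t$ from Lemma \ref{holonomy} and put $\ell=t/100$.

For small $t$, the sets $\ell A_1$ and $\ell A_2-te$ are disjoint subsets of $V\cap B_1(0)$, where $g_t$ is the standard metric. Join the top of the first to the bottom of the second by a tube of radius $\ell/10$ about the long arc of $\gamma$, and smooth the two junctions. The result is a closed 3-ball $\Om\subset V$, on which $g_t$ is flat.

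On $\Om$ the form $\omega$ has a primitive $\vartheta$, equal to $0$ on $\ell A_1$ and to $1$ on $\ell A_2-te$. The map
$$F(p)=p+t\vartheta(p)e$$
is an isometric immersion of $(\Om,g_t)$ into Euclidean space. It fixes $\ell A_1$ and carries $\ell A_2-te$ onto $\ell A_2$. In $B_{1/2}(0)$, the image of the tube consists of a vertical piece above $\ell A_1$ and a vertical piece in $\ell\interior T$ below $\ell A_2$. Neither piece meets $\ell Q$. The interiors of these four sets are disjoint.

Two points with the same image are at distance $O(t)$ from each other. Outside $B_{1/4}(0)$, such points lie in a small ball on which $\vartheta$ extends to a primitive of $\omega$, and $F$ is injective on that ball because $t|\omega|<1$. So $F$ is injective on $\interior\Om$ for small $t$. Rescaling all lengths by $\ell^{-1}$ gives the required stoppered bottle and extension.
\endproof

\section{Proof of Theorem \ref{main}}

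The main work of this section is the following lower bound.

\begin{theorem}\label{positive}
For every stoppered bottle $\Om$ there is $c>0$ such that every extension $M\in\cP$ of $\Om$ satisfies $m_{ADM}(M)\ge c$.
\end{theorem}

We first deduce the main theorem from it.

\smallskip
\noindent{\bf Proof of Theorem \ref{main}:} Let $\Om\subset(\bR^3,g)$ be given by Proposition \ref{exists}. The map $F$ embeds $\interior\Om$ isometrically in Euclidean space, which belongs to $\cP_0$ and has mass zero. Hence $m_B(\Om_\tau)=0$ for $\tau<0$, and $c_B(\interior\Om_\tau)=0$ for $\tau\le0$.

A manifold in $\cP$ containing $\Om_\tau$ in its interior with $\tau\ge0$, or containing $\interior\Om_\tau$ with $\tau>0$, is an extension of $\Om$. Its mass is at least $c$ by Theorem \ref{positive}. The upper bounds hold because $(\bR^3,g)$ is itself a competitor.
\endproof

\noindent{\bf Proof of Theorem \ref{positive}:} The proof has four steps. In the first two, $M\in\cP$ is an arbitrary extension of $\Om$. We use $(x,y,z)$ as coordinates on the bottle by means of $F$.

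\medskip
\noindent\emph{Step 1: A periodic manifold and an obstacle.}

Let $R=[-3,3]^2\times[-1,6]$, and let $S$ be the union of the top face and the four vertical faces of $R$. Let $S_1$ be the set of points at distance at most $1$ from $S$ in the maximum norm. The set $S_1$ is at distance at least $1$ from $T$ and from $\partial Q$. We may therefore regard $S\subset S_1$ as compact subsets of the interior of the bottle.

Let $\bT^2=\bR^2/(6\mathbb Z)^2$, a flat torus of area $36$ with fundamental domain $[-3,3]^2$. Form
$$N=(M\setminus S)\ \cup\ \big((\bT^2\times(-1,\infty))\setminus T\big)$$
by gluing along the common open subset $\interior R\setminus T$ of the bottle. In words, we cut $M$ along $S$, identify the inner sides of opposite vertical faces, and continue the resulting flat product upward to infinity. The metric on $N$ is smooth with $s\ge0$, and $N$ is orientable with $\partial N=\dm$. It is incomplete only along the outer side of $S$ and along the bottom edge of $S$.

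We shield these places by an obstacle. Let $\cO$ be the closure in $N$ of
$$S_1\setminus\big(S\cup([-3,3]^2\times[0,6])\big)\subset M\setminus S .$$
Then $N\setminus\interior\cO$ is complete. In the periodic part of $N$, the obstacle is the set
\be\label{obst}
\{\max(|x|,|y|)\ge2,\ -1<z\le0\}.
\ee
The boundary $\partial\cO$ is compact. For $p\in\partial\cO$, the ball $B_{1/2}(p)\subset N$ is a Euclidean ball which does not depend on $M$ and is disjoint from $E_5:=\bT^2\times[5,\infty)$.

\medskip
\noindent\emph{Step 2: A minimizer that reaches the obstacle.}

Let $\cK$ be the class of sets $K$ of finite perimeter with
$$E_5\subset K\subset N\setminus\interior\cO$$
and $K\setminus E_5$ bounded. Any part of $\partial K$ lying on $\dm$ is counted in $\Per(K)$. We represent each $K$ by the support of its volume measure, so that $K$ is closed. Note that $K$ is unconstrained in $M\setminus\Om$.

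The large coordinate spheres of $M$ are strictly convex, so the problem of minimizing $\Per$ on $\cK$ is confined to a fixed compact set together with $E_5$. Minimizers therefore exist and form a compact family in $L^1$. Let $K$ be a minimizer for which $\vol(K\setminus E_5)$ is largest. Comparison with $E_5$ gives
\be\label{36}
\Per(K)\le36 .
\ee
We claim that
\be\label{touch}
K\cap\partial\cO\ne\emptyset .
\ee

Suppose not. By vertical projection, adding $E_5$ to a set that contains $\bT^2\times[6,\infty)$ does not increase its perimeter. Hence $K$ still minimizes if the constraint $K\supset E_5$ is relaxed to $K\supset\bT^2\times[6,\infty)$. By the regularity theory, and the maximum principle at the minimal boundary $\dm$, the surface $\partial K$ is smooth, closed, embedded and minimal. Each of its components is either a component of $\dm$, or lies in $\interior N$ and is locally of least area.

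Let $\sigma$ be a smooth $6$-periodic function, supported within distance $\frac12$ of $3+6\mathbb Z$, with integral $1$ over a period. On the periodic part of $N$ define
$$\alpha=\sigma(x)\,dx,\qquad\beta=\sigma(y)\,dy .$$
These forms vanish near $T$. By \eqref{obst}, they extend by zero to smooth closed forms on $N\setminus\cO$. Stokes' theorem on the compact domain $K\setminus(\bT^2\times(6,\infty))$ gives
$$\Big|\int_{\partial K}\alpha\wedge\beta\,\Big|=1 .$$
So $\alpha\wedge\beta$ has non-zero integral over some component $\Gamma$ of $\partial K$. This component is not part of $\dm$, and it has positive genus.

A closed, orientable, two-sided stable minimal surface of positive genus in a 3-manifold with $s\ge0$ is a totally geodesic torus \cite{SY}, \cite{FCS}. If such a torus is locally of least area, then the ambient metric is flat near it, by the theorem of Cai--Galloway \cite{CG}. Hence the surfaces parallel to $\Gamma$ have the same area as $\Gamma$. Moving $\Gamma$ a short distance outward from $K$ gives a minimizer in $\cK$ of larger volume. This contradiction proves \eqref{touch}.

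Let $p\in K\cap\partial\cO$. For $r<\frac12$ the set $K\setminus B_r(p)$ belongs to $\cK$. Comparing it with $K$ and using the Euclidean isoperimetric inequality gives the standard density bound
\be\label{density}
\vol(K\cap B_r(p))\ge c_0r^3,\qquad 0<r<\tfrac12,
\ee
with a universal constant $c_0>0$.

\medskip
\noindent\emph{Step 3: Location of the minimizer when the mass is small.}

Suppose now that the theorem is false, and let $M_j\in\cP$ be extensions of $\Om$ with mass tending to zero. Let $N_j$, $K_j$ and $p_j\in K_j\cap\partial\cO$ be as above. Regard $K'_j=K_j\cap(M_j\setminus S)$ as a bounded subset of $M_j$. By \eqref{36},
$$\Per(K'_j;\interior M_j\setminus S)\le36,\qquad\Per(K'_j;\interior M_j)\le36+\area(S).$$
Proposition \ref{limit} gives, along a subsequence, a set $K_\infty\subset\bR^3$ of finite volume such that $1_{K'_j}\to1_{K_\infty}\circ F$ in $L^1(\Om)$ and
\be\label{limit36}
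\Per(K_\infty;\bR^3\setminus S)\le36 .
\ee

Consider the open column $Y=(-3,3)^2\times(-\infty,6)$, which is disjoint from $S$. The set $K_\infty$ contains $Y\cap\{z>5\}$ and has finite volume. So $1_{K_\infty}$ has variation at least $1$ on almost every vertical line in $Y$, and
$$|D_z1_{K_\infty}|(Y)\ge36 .$$
Comparing with \eqref{limit36}, we see that the horizontal derivatives of $1_{K_\infty}$ vanish in $Y$, and that there is exactly one jump in the vertical direction. Moreover, $K_\infty$ has no perimeter in $\bR^3\setminus\overline Y$, which is connected and has infinite volume. Therefore, up to a null set,
$$K_\infty=(-3,3)^2\times(z_0,6)$$
for some $z_0\le5$.

Since each $K_j$ avoids the interior of \eqref{obst}, we have $z_0\ge0$. If $z_0>0$, then the volume of $K_j$ in a fixed neighborhood of $\partial\cO$ would tend to zero, contradicting \eqref{density} at $p_j$. Hence
\be\label{z0}
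z_0=0 .
\ee

\medskip
\noindent\emph{Step 4: The exact area count in the neck.}

Let $D_1\subset\bR^2$ be the open unit disc and let $D_2=(-3,3)^2\setminus\overline D_1$. Regard
$$U_1=D_1\times(-1,1),\qquad U_2=D_2\times(-1,1)$$
as open subsets of the stopper and of the bottle respectively. They are disjoint subsets of $N_j$, on which the metric is exactly Euclidean. By \eqref{z0}, the sets $K_j\cap U_i$ converge in $L^1$ to $D_i\times(0,1)$.

Lower semi-continuity would give $\Per(K_j;U_i)\ge\area(D_i)-o(1)$, which is not enough. The error term is removed by the following elementary case of minimality in an $L^1$ neighborhood, cf.~\cite{MR}.

\begin{sublemma}\label{flat}
Let $D\subset\bR^2$ be a bounded, connected Lipschitz domain. There is $\varepsilon>0$ such that every $E\subset D\times(-1,1)$ with $\vol(E\triangle(D\times(0,1)))<\varepsilon$ satisfies
$$\Per(E;D\times(-1,1))\ge\area(D).$$
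\end{sublemma}

We postpone its proof. Since $\area(D_1)+\area(D_2)=36$, the Sub-Lemma and \eqref{36} show that, for large $j$,
\be\label{exact}
\Per(K_j;U_1)=\pi,\qquad\text{and $K_j$ has no perimeter outside }U_1\cup U_2 .
\ee

Let $\Sigma=\partial D_1\times(-1,1)$ be the side wall of the stopper, a part of $\partial\Om$. Because $\Om$ is \emph{embedded} in $\interior M_j$, this wall has a connected outer collar in $M_j\setminus\Om$. By \eqref{exact}, $1_{K_j}$ is constant on the collar and has no jump across $\Sigma$. So the trace of $1_{K_j}|_{U_1}$ on $\Sigma$ is a constant $\theta\in\{0,1\}$. Passing to a subsequence, we may assume $\theta$ is independent of $j$.

Define $\psi_j$ on the Euclidean slab $\bR^2\times(-1,1)$ by $\psi_j=1_{K_j}$ on $U_1$ and $\psi_j=\theta$ elsewhere. Then $\psi_j$ has no jump across $\Sigma$, so its total variation is $\pi$. The functions $\psi_j$ converge in $L^1_{loc}$ to the function equal to $1_{\{z>0\}}$ on $U_1$ and to $\theta$ elsewhere. This limit jumps across $D_1\times\{0\}$ and across one half of $\Sigma$, so its total variation is $\pi+2\pi$. That contradicts lower semi-continuity, and proves Theorem \ref{positive} up to Sub-Lemma \ref{flat}.
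\endproof

\noindent{\bf Proof of Sub-Lemma \ref{flat}:} We may assume that $E$ has finite perimeter. Let $E_z\subset D$ be its slice at height $z$. For $0\le z\le\frac12$ put
$$v(z)=\vol\big((D\times(z,1))\setminus E\big)<\varepsilon,$$
so that $-v'(z)=\area(D\setminus E_z)$ for almost every $z$. If $\varepsilon$ is small, the relative isoperimetric inequality gives $\Per(E;D\times(z,1))\ge c_1v(z)^{2/3}$, with $c_1>0$ depending only on $D$.

Suppose that $\area(D\setminus E_z)>\Per(E;D\times(z,1))$ for almost every $z\in(0,\frac12)$. Then $v>0$ and $(v^{1/3})'\le-c_1/3$ on this interval. Hence $v(0)\ge(c_1/6)^3$, which is false for small $\varepsilon$. So, for all $z_+$ in a subset of $(0,\frac12)$ of positive measure,
$$\Per(E;D\times(z_+,1))\ge\area(D)-\area(E_{z_+}).$$
In the same way, for all $z_-$ in a subset of $(-\frac12,0)$ of positive measure,
$$\Per(E;D\times(-1,z_-))\ge\area(E_{z_-}).$$
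For almost every such pair, integration along vertical lines gives
$$\Per(E;D\times(z_-,z_+))\ge\area(E_{z_+})-\area(E_{z_-}).$$
The sum of the three inequalities is the assertion.
\endproof

\section{Remarks on the continuity problem}

\begin{remark}
It is instructive to compare Theorem \ref{positive} with \cite[Theorem 4.1]{AJ}. When the contact set is finite, the exterior of the limiting region is connected. Anderson and Jauregui place a little positive scalar curvature far from the region, and a boundary Harnack inequality carries its effect to the whole boundary, uniformly as the gap closes. For a stoppered bottle, the cavity is cut off from infinity in the limit, and this mechanism is not available. Theorem \ref{positive} shows that no other construction within $\cP$ can replace it.
\end{remark}

\begin{remark}
The horizon condition enters the lower bound only through Section 2. Smallness of the mass is used only in Step 3, where it forces the minimizer to cross the stopper and the neck at the same height. Some such hypothesis is necessary, since by Proposition \ref{exists} the stopper can be withdrawn at a finite cost. The constant $c$ is obtained by compactness, and the proof gives no explicit value for it.
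\end{remark}

Theorem \ref{main} settles the continuity problem for the definitions \eqref{mB} and \eqref{cB}, which place no convexity condition on the region. It does not settle the problem for every variant of the mass. The boundary of a stoppered bottle has negative mean curvature along the inside of the neck, and it is not outer-minimizing. So the example is consistent with \cite{Mc}, and it says nothing about the outer-minimizing mass of Bray \cite{Br}. Nor have we treated the version in \cite{AJ}, which allows a corner along $\partial\Om$ and excludes only minimal surfaces surrounding $\Om$.

The cavity in our construction lies above the contact region, and $\partial\Om$ cannot be strictly mean convex at its highest point. A different idea would therefore be needed for the following problem.

\medskip
\noindent{\bf Question.} Is $m_B$ continuous on the regions of finite Bartnik mass whose boundary has positive mean curvature?

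\end{document}
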